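# A differentiable sphere theorem under a negative lower bound on the curvature operator of the second kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Gursky and Tran proved that a closed manifold with two-positive curvature operator of the second kind is diffeomorphic to a spherical space form. We show that in every dimension $n\ge4$ it suffices that the sum of the three smallest eigenvalues be at least $-\varepsilon_n\,\mathrm{scal}$ at each point, provided the metric is not flat. This confirms a prediction of X. Li. For $n\ge5$ the hypothesis allows negative isotropic curvature, and the proof constructs a new convex set preserved by the Ricci flow. We also weaken $\frac92$-positivity to a condition on nine eigenvalues.

## 1. Introduction

The curvature operator of the second kind acts on trace-free symmetric two-tensors by $\langle\mathring Rh,h'\rangle=\sum R_{iklj}h_{kl}h'_{ij}$. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}2$. Their average is $\bar\lambda=\mathrm{scal}/(n(n-1))$. Put
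$$\Sigma_\alpha=\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}.$$

**Previous results.** A closed manifold is diffeomorphic to a spherical space form under each of the following conditions.

- $\Sigma_2>0$ (Cao–Gursky–Tran [CGT]), $\Sigma_3>0$ (Li [L1]), or $\Sigma_{10/3}>0$ (Cheng–Wang [CW], who also treat $\Sigma_{10/3}\ge0$). These conditions imply PIC1, so the normalized Ricci flow converges.
- $\Sigma_{9/2}>0$. Li [L2] showed that this implies positive Ricci curvature and positive isotropic curvature (PIC). The diffeomorphism follows from the classification of PIC manifolds [H3, B3], recently extended to all dimensions by Brendle–Tsiamis [BT].

All these hypotheses force nonnegative isotropic curvature. Li [L3] introduced the weaker conditions $\Sigma_\alpha>-\alpha\theta\bar\lambda$ and proved sharp sphere theorems for $n=3,4$. He predicted that the case $\alpha=3$, with small $\theta>0$, gives a differentiable sphere theorem in general. For $n\ge5$ and $\theta>0$, the results known to me concern rational homology or assume an equation such as the Einstein condition [L3, LP].

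Our main result proves Li's prediction.

**Theorem A.** *Let $n\ge4$ and $1\le\alpha<\frac{10}3$. There is $\theta=\theta(n,\alpha)>0$ with the following property. If $(M^n,g)$ is closed, connected and not flat, and*
$$\Sigma_\alpha\ge-\alpha\theta\bar\lambda\quad\text{at every point},\tag{A}$$
*then the normalized Ricci flow converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to a spherical space form.*

The hypothesis is pointwise. The constant does not depend on volume, diameter or the oscillation of the scalar curvature.

Theorem A contains the results for $\Sigma_2>0$, $\Sigma_3>0$ and $\Sigma_{10/3}>0$, because on a closed manifold $\Sigma_{10/3}>0$ implies $\Sigma_\alpha>0$ for some $\alpha<\frac{10}3$. Even for $\alpha=1$, condition (A) allows all but $n$ eigenvalues to be negative. For $n\ge5$ it allows negative isotropic curvature (see §8).

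The second result is an elementary consequence of the PIC classification. It strictly weakens $\Sigma_{9/2}>0$.

**Theorem B.** *Let $M^n$, $n\ge5$, be closed and connected, and suppose that everywhere*
$$4(\lambda_1+\lambda_2+\lambda_3)+\lambda_4+\dots+\lambda_9>0.\tag{B}$$
*If $n\le8$, assume also that $\pi_1(M)$ is finite. Then $M$ is diffeomorphic to a spherical space form.*

The constant $\theta$ in Theorem A is small, and I do not compute it. I do not know whether $\frac{10}3$ can be replaced by $\frac92$ there. Li's conjecture that $\Sigma_{n+(n-2)/n}>0$ suffices is not settled here.

**Outline.** The cone $\{\mathring R\ge0\}$ touches the boundary of the PIC1 cone, so Theorem A does not follow from openness. We use two properties of this cone.

1. The Ricci flow reaction term is strictly positive on its null planes (§4).
2. Differences of Ricci curvatures are controlled by sectional curvature, which produces a cancellation in the Böhm–Wilking formula (§5).

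The first property is used where the part of the curvature inherited from the initial metric is still significant. The second is used where that part has become small. In §6 we combine them into one invariant convex set.

## 2. Conventions and known results

Tensors on $\mathbb R^n$, including $g$, are extended complex multilinearly. The words *unit* and *orthogonal* refer to the Hermitian product $g(z,\bar w)$. We write
$$K_R(z,w)=R(z,w,\bar z,\bar w),\qquad H[z]=H(z,\bar z).$$
If $z,w$ is an orthonormal basis of a complex plane $\Pi$, put $R(\Pi)=K_R(z,w)$.

Let $\circ$ be the Kulkarni–Nomizu product and $I=\frac12g\circ g$. Thus
$$(H\circ g)(\Pi)=H[z]+H[w],\qquad (H\circ H)(\Pi)=2H[z]H[w]-2|H(z,\bar w)|^2.$$
Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n$.

Call $\Pi$ *admissible* if the bilinear form $g|_\Pi$ is degenerate. Equivalently, $\Pi$ has a basis
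$$z=\frac{e_1+ie_2}{\sqrt2},\qquad w=\frac{e_3+i\lambda e_4}{\sqrt{1+\lambda^2}},\qquad \lambda\in[0,1],\tag{1}$$
with $e_1,\dots,e_4$ real and orthonormal. Define
$$\mathcal C=\{R: R(\Pi)\ge0\text{ for all admissible }\Pi\},\qquad \mathcal N=\{R:\mathring R\ge0\}.$$
Then $\mathcal C$ is the weakly PIC1 cone. A tensor lies in $\mathcal C$ exactly when its extension by zero to $\mathbb R^{n+1}$ has nonnegative isotropic curvature. Elements of $\mathcal C$ have $\mathrm{Ric}\ge0$. See [B2].

Hamilton's ODE is $\dot R=Q(R)=R^2+R^\#$, where
$$R^2(\Pi)=\sum_{j,k}|R(z,w,e_j,e_k)|^2,$$
$$R^\#(\Pi)=2\sum_{j,k}\big[R(z,e_j,\bar z,e_k)R(w,e_j,\bar w,e_k)-R(z,e_j,\bar w,e_k)R(w,e_j,\bar z,e_k)\big].\tag{2}$$
One has $\mathrm{Ric}(Q(R))_{ik}=2\sum R_{ijkl}\mathrm{Ric}_{jl}$. We use the following results.

**(F1)** [BS, Ng] If $S\in\mathcal C$ and $S(\Pi)=0$ for an admissible $\Pi$, then $Q(S)(\Pi)\ge0$.

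**(F2)** [CW] If $\Sigma_{10/3}\ge0$, then $R\in\mathcal C$.

**(F3)** [B1] On a closed strictly PIC1 manifold, the normalized Ricci flow converges to constant positive curvature.

**(F4)** [DLSST] A complete connected manifold with $\mathrm{scal}\ge0$ and $R-\delta\,\mathrm{scal}\,I\in\mathcal C$, for a fixed $\delta>0$, is flat or compact. We need this only for ancient solutions, for which see also [Y].

**(F5)** [BW], in the normalization of [B1, BT]. For small $b>0$ put $a=b+\frac{n-2}2b^2$ and
$$\ell(Z)=Z+b\,\mathrm{Ric}(Z)\circ g+\tfrac{a-b}n\,\mathrm{scal}(Z)\,g\circ g.$$
Then $\ell^{-1}Q(\ell Z)=Q(Z)+D(Z)$. With $\rho=\mathrm{Ric}(Z)$ and $\rho_0$ its trace-free part,
$$D(Z)=2a\,\rho\circ\rho+2b^2\rho_0^2\circ g+\frac{2b^2(1-2b)-n(n-2)b^4}{n(1+2(n-1)a)}|\rho_0|^2g\circ g.$$

If $\rho\ge0$, the tensors $\rho\circ\rho$, $\rho_0^2\circ g$ and $|\rho_0|^2g\circ g$ are nonnegative on every plane. They vanish simultaneously on a plane only if $\rho=0$. Hence, for small $b$ and $S\in\mathcal C$ with Ricci tensor $\rho$,
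$$D(S)(\Pi)\ge2b\,(\rho\circ\rho)(\Pi)+cb^2\,\mathrm{scal}(S)^2.\tag{3}$$

## 3. Two algebraic lemmas

**Lemma 1.** *Let $S\in\mathcal C$ and $\rho=\mathrm{Ric}(S)$.*

(a) *For all complex vectors,*
$$|S(z,w,\xi,\zeta)|+|S(z,\xi,w,\zeta)|\le C\sqrt{\rho[z]\rho[w]}\,|\xi||\zeta|.$$
*In particular, $|S|\le C\,\mathrm{scal}(S)$.*

(b) *If $z,w$ are unit vectors with $\rho[w]\le\rho[z]$, then $K_S(z,\xi)\ge-C\sqrt{\rho[z]\rho[w]}\,|\xi|^2$ for all $\xi$.*

(c) $\mathrm{Ric}(Q(S))\ge0$.

*Proof.* (a) For real $x\ne0$, the form $S(x,\cdot,x,\cdot)$ is two-nonnegative on $x^\perp$, by (1) with $\lambda=0$. Since $\dim x^\perp\ge3$, its operator norm is at most its trace $\rho[x]$. Apply this to $tx\pm t^{-1}y$ and optimize in $t$ to get
$$|S(x,\cdot,y,\cdot)+S(y,\cdot,x,\cdot)|\le C\sqrt{\rho[x]\rho[y]}.\tag{4}$$

In an eigenbasis of $\rho$, we claim that $|S_{ijkl}|\le C\sqrt{\rho_{ii}\rho_{jj}}$. If an index is repeated, this follows from (4). Otherwise it follows from
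$$S_{ikik}+S_{ilil}+\lambda^2(S_{jkjk}+S_{jljl})\ge2\lambda S_{ijkl}\qquad(\lambda\in\mathbb R).$$
The Bianchi identity $S_{ikjl}-S_{jkil}=S_{ijkl}$ and (4) give the same bound for $S_{ikjl}$. Now expand $z$ and $w$ in this basis.

(b) Let $|\xi|=1$, and let $e$ be a real unit eigenvector for the least eigenvalue of $\rho$. Let $z',\xi'$ be the components of $z,\xi$ orthogonal to $e$, and let $G$ be their bilinear Gram matrix.

By the Takagi factorization of $G$, there is $v\in\mathbb C^2$ with $|v|\le C$ and $\det(G+vv^T)=0$. Therefore $K_S(z'+v_1e,\xi'+v_2e)\ge0$. The wedge of these two vectors is $z\wedge\xi+e\wedge\zeta$, with $|\zeta|\le C$. Since $\rho[e]\le\rho[w]$, part (a) gives the claim.

(c) Given a real unit vector $e_1$, diagonalize $S(e_1,\cdot,e_1,\cdot)$. Write $K_{ij}=S_{ijij}$, with $K_{12}\le\dots\le K_{1n}$. We must show $\sum_jK_{1j}\rho_{jj}\ge0$. This is clear if $K_{12}\ge0$. Otherwise $K_{1j}\ge|K_{12}|$ for $j\ge3$, so the sum is at least
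$$|K_{12}|\Big(\sum_{j\ge3}\rho_{jj}-\rho_{22}\Big)=|K_{12}|\Big(\sum_{j\ge3}(\rho_{jj}-K_{2j})-K_{12}\Big).$$
Each $\rho_{jj}-K_{2j}$ is a sum of $n-2\ge2$ sectional curvatures through $e_j$, and hence is nonnegative. ∎

**Lemma 2.** *Let $U\in\mathcal N$, $H=\mathrm{Ric}(U)$, $u=\mathrm{scal}(U)$ and $K=K_U$.*

(a) *If $z=z_1+iz_2$ and $w=w_1+iw_2$ are orthogonal, with $z_j,w_k$ real, then*
$$3K(z,w)\ge K(z,w)+K(z,\bar w)=2\sum_{j,k}K(z_j,w_k)\ge0.$$
*In particular, $U$ is nonnegative on all complex planes, and $\mathcal N\subset\mathcal C$.*

(b) *If $w$ is a unit vector, $\xi\perp w$ and $t>0$, then*
$$H[\xi]-H[w]|\xi|^2\le tK(\xi,w)+Ct^{-1}u|\xi|^2.$$

(c) $H\ge cu\,g$.

(d) *If $U\ne0$ and $U(\Pi)=0$ for an admissible $\Pi$, then $U^\#(\Pi)>0$.*

*Proof.* (a) The tensor $h=z\otimes\bar w+\bar w\otimes z$ is trace-free. By the Bianchi identity,
$$0\le\mathring U(h,\bar h)=4K(z,w)-2K(z,\bar w).$$
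For real $z,w$ this shows that sectional curvatures are nonnegative. The equality in (a) follows by expanding.

(b) Write $(\bar Uh)_{ij}=\sum U_{iklj}h_{kl}$, so that $\mathring Uh=\bar Uh+\frac1n\langle H,h\rangle g$. For real unit vectors $x,y$, put $h=x\otimes x-y\otimes y$. Then
$$\langle\mathring Uh,h\rangle=2K(x,y),\qquad(\bar Uh)(x,x)=K(x,y).$$
Since $0\le\mathring U\le Cu$, we have $|\mathring Uh|^2\le CuK(x,y)$. Evaluating $\mathring Uh$ at $(x,x)$ now gives
$$|H[x]-H[y]|+|\bar Uh|\le C\sqrt{uK(x,y)}.\tag{5}$$
Thus, for all real $x,y$,
$$H[x]|y|^2-H[y]|x|^2\le\tfrac23tK(x,y)+Ct^{-1}u|x|^2|y|^2.$$
Sum over the real and imaginary parts of $\xi$ and $w$, and use (a).

(c) In (5), choose $y$ with $H[y]\ge u/n$, and use $K(x,y)\le H[x]$.

(d) Take $z,w$ as in (1), and let $V=\mathrm{span}_{\mathbb R}(e_1,e_2,e_3,\lambda e_4)$. By (a), $K(x,y)=0$ for all unit $x\in\mathrm{span}(e_1,e_2)$ and $y\in\mathrm{span}(e_3,\lambda e_4)$.

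Apply (5) to $x,y$ and to $(x\pm y)/\sqrt2$. The resulting tensors $h$ span $S^2_0(V)$, so $\bar U$ vanishes on $S^2_0(V)$. Hence, with $J=U(e_1,\cdot,e_1,\cdot)$,
$$U(x,\cdot,y,\cdot)+U(y,\cdot,x,\cdot)=2g(x,y)J\qquad(x,y\in V_{\mathbb C}).\tag{6}$$
The form $J$ annihilates $V$, and $\operatorname{tr}J>0$ by (c).

The Hermitian matrix $A_z=(U(z,e_j,\bar z,e_k))_{jk}$ is nonnegative, and $A_z+\bar A_z=2J$. So $A_z$ annihilates $V$. Applying (a) to $z$ and vectors orthogonal to $V$ gives $A_z\ge\frac23J$. Likewise $A_w\ge\frac23J$.

By (6), the matrix $F=(U(z,e_j,\bar w,e_k))_{jk}$ is skew-symmetric. So (2) gives
$$\tfrac12U^\#(\Pi)=\operatorname{tr}(A_z\bar A_w)+|F|^2\ge\tfrac49|J|^2>0.\qquad∎$$

## 4. A strict gain on null planes

The next lemma transfers Lemma 2(d) to a tensor $S$ that may be much larger than the element of $\mathcal N$.

**Lemma 3.** *For every sufficiently small $\tau>0$, depending only on $n$, the following holds. Let $S\in\mathcal C$, $W\in\mathcal N$ and $\eta=\mathrm{scal}(W)>0$. Suppose a curvature tensor $Y$ and a number $\nu\ge0$ satisfy*
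$$|Y-W|\le\tau\eta,\qquad S\pm Y+\nu I\in\mathcal C,\qquad\nu(|S|+\eta)\le\tau\eta^2.$$
*Then $Q(S)(\Pi)\ge\tau\eta^2$ for every admissible $\Pi$ with $S(\Pi)=0$.*

*Proof.* We use Wilking's formalism [W]. Extend all tensors by zero to $\mathbb R^{n+1}$, and regard them as Hermitian operators on $\Lambda^2\mathbb C^{n+1}=\mathfrak{so}(n+1,\mathbb C)$. For $z,w$ as in (1), put
$$\phi=z\wedge\big(w+i\sqrt{g(w,w)}\,e_{n+1}\big).$$
This bivector represents an isotropic plane, and $\langle R\phi,\phi\rangle=R(\Pi)$. Up to factors in $[1,\sqrt2]$, all such $\phi$ lie in one $O(n+1)$-orbit.

Let $\pi$ be the orthogonal projection onto the image of $\mathrm{ad}_\phi$. Since $\mathrm{ad}_\phi^*=-\mathrm{ad}_{\bar\phi}$, we have $\mathrm{ad}_\phi=\pi\,\mathrm{ad}_\phi\,\bar\pi$. The Lie algebraic formula for $R^\#$ therefore reads
$$R^\#(\Pi)=q_\phi(\pi R\pi),\qquad q_\phi(A)=c_0\operatorname{tr}(A\,\mathrm{ad}_\phi\,\bar A\,\mathrm{ad}_\phi^*),$$
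where $c_0>0$ is a normalizing constant. If $0\le A'\le A$, then $q_\phi(A')\le q_\phi(A)$.

We claim that every $T\in\mathcal C$ satisfies
$$\pi T\pi\ge-C\sqrt{|T|\,T(\Pi)}.\tag{7}$$
A unit vector in the image of $\pi$ has the form $\psi=[\xi,\phi]$, with $|\xi|\le C$. For every $t\in\mathbb C$, the bivector $\exp(t\,\mathrm{ad}_\xi)\phi$ represents an isotropic plane, so $T$ is nonnegative on it. Averaging over $|t|=r\le1$ gives
$$0\le T(\Pi)+r^2\langle T\psi,\psi\rangle+Cr^4|T|.$$
Optimizing in $r$ proves (7).

Now suppose the lemma fails along a sequence $\tau_i\to0$, normalized so that $\eta_i=1$. Then $|Y_i(\Pi_i)|\le\nu_i\le\tau_i$. Pass to a subsequence with $W_i\to W$, $\phi_i\to\phi$ and $\pi_i\to\pi$. We have $W(\Pi)=0$. So $B=\pi W\pi$ is nonnegative by (7), and $q_\phi(B)>0$ by Lemma 2(d).

By (7), $A_i=\pi_iS_i\pi_i\ge0$. The tensor $T_i=S_i-Y_i+\nu_iI$ satisfies $|T_i|\,T_i(\Pi_i)\le C\tau_i$. Applying (7) to $T_i$ gives
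$$B\le A_i+\delta_i$$
for some positive numbers $\delta_i\to0$.

Put $d_i=A_i^{1/2}(A_i+\delta_i)^{-1/2}$. Then $0\le d_iBd_i\le A_i$, and
$$(1-d_i)B(1-d_i)\le\big((A_i+\delta_i)^{1/2}-A_i^{1/2}\big)^2\le\delta_i.$$
Hence $d_iBd_i\to B$. Therefore
$$\tau_i>Q(S_i)(\Pi_i)\ge q_{\phi_i}(A_i)\ge q_{\phi_i}(d_iBd_i)\longrightarrow q_\phi(B)>0,$$
a contradiction. ∎

## 5. A cancellation

For a curvature tensor $U$, with $H=\mathrm{Ric}(U)$ and $u=\mathrm{scal}(U)$, define
$$P=P(U)=b^{7/8}U-b\,H\circ g-b^{3/2}u\,I.$$
The second term offsets the first-order part of $\ell$. The third creates room for a negative lower bound. For $U\in\mathcal N$ and small $b$, Lemma 2(a),(c) gives
$$|P|\le Cb^{7/8}u,\qquad P(\Pi)\ge-Cbu,\qquad\mathrm{Ric}(P)\ge0.\tag{8}$$

**Lemma 4.** *Let $b$ be small. Let $U\in\mathcal N$ and $S\in\mathcal C$ satisfy $\mathrm{Ric}(S)\ge(1-\sqrt b)H$, and put $s=\mathrm{scal}(S)$. Then*
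$$E:=Q(S+P)+D(S+P)-Q(S)$$
*satisfies $E(\Pi)\ge cb^2s^2-Cb^{1/4}u^2$ on every complex plane $\Pi$.*

*Proof.* Note that $u\le2s$. Let $\rho=\mathrm{Ric}(S)$. Choose an orthonormal basis $z,w$ of $\Pi$ with $\rho(z,\bar w)=0$ and $r_1=\rho[z]\ge r_2=\rho[w]$. By (3) and (8),
$$D(S+P)(\Pi)\ge4br_1r_2+cb^2s^2-Cb^{15/8}su.$$

Put $A_{jk}=S(z,e_j,\bar z,e_k)$ and $B_{jk}=P(w,e_j,\bar w,e_k)$. Expand $Q(S+P)$ using (2). Lemma 1(a) bounds every mixed term except one, and gives
$$(Q(S+P)-Q(S))(\Pi)\ge2\operatorname{tr}(A\bar B)-Cb^{7/8}u\sqrt{r_1r_2}-Cb^{7/4}u^2.$$

We have $\operatorname{tr}A=r_1$, and $A\ge-C\sqrt{r_1r_2}$ by Lemma 1(b). For $\xi\perp w$, Lemma 2(b) with $t=b^{-1/8}$ gives
$$K_P(w,\xi)\ge-\kappa|\xi|^2,\qquad\kappa=2bH[w]+Cb^{9/8}u.$$
Adding a multiple of $w$ to $\xi$ does not change $K_P(w,\xi)$, so $B\ge-\kappa$. The trace of a product of nonnegative matrices is nonnegative. Hence
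$$\operatorname{tr}(A\bar B)\ge-\kappa r_1-Cb^{7/8}u\sqrt{r_1r_2}.$$

Add these estimates. Use $r_1\le s$ and $Cb^{7/8}u\sqrt{r_1r_2}\le4b^{3/2}r_1r_2+C^2b^{1/4}u^2$. We obtain
$$E(\Pi)\ge4br_1\big((1-\sqrt b)r_2-H[w]\big)+cb^2s^2-Cb^{9/8}su-Cb^{1/4}u^2.$$
By hypothesis, $(1-\sqrt b)r_2-H[w]\ge-2\sqrt b\,u$. So the first term is at least $-8b^{3/2}su$. Young's inequality applied to $b^{9/8}su=(bs)(b^{1/8}u)$ finishes the proof. ∎

## 6. The invariant set

As in Brendle's construction [B3], we define the set using auxiliary tensors. Fix a small $\tau=\tau(n)<1$ as in Lemma 3, and fix $L\ge1$. A constant $L_2=L_2(n,L)$ is chosen below, and then $b$ is taken small in terms of $n$ and $L$. Put $\beta=b^{9/10}$.

A *state* is a tuple $(S,U,W,Y,\epsilon)$ of four curvature tensors and a real number that satisfies the following conditions. Here $s,u,\eta$ are the scalar curvatures of $S,U,W$, and $H=\mathrm{Ric}(U)$.

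- **(S1)** $U,W\in\mathcal N$ and $|Y-W|\le\epsilon\le\tau\eta$.
- **(S2)** $S\in\mathcal C$ and $T_\pm:=S\pm Y+\beta\epsilon I\in\mathcal C$.
- **(S3)** $\mathrm{Ric}(S)\ge(1-\sqrt b)H$.
- **(S4)** $u\le L(\eta-\epsilon/\tau)+L_2\beta s$.

For $u_0>0$, let
$$\mathcal K(u_0)=\{S+P(U):\ (S,U,W,Y,\epsilon)\text{ is a state with }u\le u_0\}.$$

**Proposition 5.** *For every $L\ge1$ there is $L_2>0$ such that, for all sufficiently small $b$ and all $u_0>0$, the set $\ell(\mathcal K(u_0))$ is closed, convex, $O(n)$-invariant and preserved by Hamilton's ODE.*

*Proof.* Convexity and $O(n)$-invariance are clear.

By (S3), $u\le2s$. From $\mathrm{scal}(T_-)\ge0$ we get $\eta\le s+C\tau\eta$, so $\eta\le2s$ because $\tau$ is small. Thus every component of a state is $O(s)$. In particular,
$$|S|+\eta\le C_1s$$
for some $C_1=C_1(n)\ge1$. Also $s\le\mathrm{scal}(S+P)$ by (8). It follows that $\mathcal K(u_0)$ is closed.

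Let $Z=S+P\in\mathcal K(u_0)$. By (F5) and the tangent cone criterion [H1], it suffices to prove that
$$Z+t(Q(Z)+D(Z))\in\mathcal K(u_0)\quad\text{for small }t>0.$$
We may assume $s>0$, since otherwise $Z=0$. If $\epsilon=\tau\eta$, replace $(W,Y,\epsilon)$ by $(0,0,0)$. This gives a state with the same $Z$. So we may assume that either $\epsilon<\tau\eta$, or $W$, $Y$ and $\epsilon$ all vanish.

Move the state along a straight line with velocity
$$\dot S=Q(S)+E+\Lambda P,\qquad\dot U=-\Lambda U,\qquad\dot W=0,$$
$$\dot Y=dQ_S(Y),\qquad\dot\epsilon=L_1(s\eta+\eta^2/\beta).$$
Here $E$ is as in Lemma 4, and $\Lambda\ge0$ and $L_1=L_1(n)\ge1$ are to be chosen. The induced velocity of $Z$ is $Q(Z)+D(Z)$, and $u$ does not increase.

It remains to check that (S1)–(S4) persist for a short time. For (S2) and (S3), compactness shows that it suffices to have a strictly positive derivative on each admissible null plane or null vector.

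We have
$$|\dot Y|\le Cs\eta,\qquad|Q(T_\pm)-Q(S)\mp dQ_S(Y)|\le C(\eta^2+\beta s\eta).$$
Fix $L_1$ at least one larger than both constants. Then $|\dot Y|\le\dot\epsilon$, so (S1) persists. By (F1),
$$\dot T_\pm(\Pi)\ge\eta^2+(E+\Lambda P)(\Pi)\quad\text{whenever }T_\pm(\Pi)=0.\tag{9}$$
Moreover $\mathrm{scal}(Q(S))\ge2s^2/n$, $|E|\le Cb^{7/8}s^2$ and $\mathrm{scal}(P)\ge0$. Therefore $\dot s\ge s^2/n$. Set
$$L_2=nLL_1C_1(1+C_1)/\tau.$$
Below, $C'$ denotes constants depending only on $n$ and $L$.

**Case 1: $u=0$ or $\eta<C_1\beta s$.** Take $\Lambda=0$. In either situation $u\le C'\beta s$, using (S4) in the second. Lemma 4 gives, for small $b$,
$$E(\Pi)\ge(cb^2-C'b^{41/20})s^2>0$$
on every plane. Thus (S2) persists by (F1) and (9). Condition (S3) persists by Lemma 1(c), since $\mathrm{Ric}(E)>0$.

If $u=0$, then (S4) is strict. If $\eta<C_1\beta s$, then
$$L\dot\epsilon/\tau\le L_2\beta s^2/n\le L_2\beta\dot s.$$
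In both situations (S4) persists.

**Case 2: $u>0$ and $\eta\ge C_1\beta s$.** Take $\Lambda=L\dot\epsilon/(\tau u)$. Then (S4) persists, because $\dot s>0$. In this case
$$u\le C'\eta,\qquad\eta^2\le\Lambda u\le C'\eta^2/\beta.$$
By Lemma 4 and (8), for small $b$,
$$(E+\Lambda P)(\Pi)\ge-C'(b^{1/4}+b^{1/10})\eta^2>-\tau\eta^2.\tag{10}$$
So $\dot T_\pm>0$ on the admissible null planes of $T_\pm$, by (9).

Lemma 3 applies with $\nu=\beta\epsilon$, because
$$\nu(|S|+\eta)\le\beta\tau\eta\,C_1s\le\tau\eta^2.$$
Together with (10), it gives $\dot S>0$ on the admissible null planes of $S$. Thus (S2) persists.

Finally, Lemmas 1(c), 2(c) and 4, together with (8), give
$$\mathrm{Ric}(\dot S)-(1-\sqrt b)\dot H\ge(c\Lambda u-C'b^{1/4}\eta^2)g>0.$$
So (S3) persists. ∎

## 7. Proof of Theorem A

Since $\Sigma_\alpha/\alpha$ is nondecreasing in $\alpha$, we may assume $3\le\alpha<\frac{10}3$. Put
$$\gamma=\tfrac1{10}\big(\tfrac{10}3-\alpha\big),\qquad L=4/\gamma.$$
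Take $b$ small in terms of $n$ and $\alpha$, and set $\theta=b^2$.

**Step 1: the initial curvature lies in the invariant set.** Let $R$ satisfy (A). Since $\Sigma_\alpha\le\alpha\bar\lambda$, we have $\bar\lambda\ge0$. The tensor $R'=R+\theta\bar\lambda I$ has $\Sigma_\alpha\ge0$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\mathring R'$, and put
$$m=\max(0,-\mu_1),\qquad\sigma=\mathrm{scal}(R').$$
Then $\mu_4\ge0$ and $m\le3\mu_4$. Hence
$$\Sigma_{10/3}(R')\ge(\tfrac{10}3-\alpha)\mu_4\ge\tfrac{10}3\gamma m.$$
By (F2),
$$R'-\gamma mI\in\mathcal C.\tag{11}$$
In particular $|R'|\le C\sigma$, and
$$Z:=\ell^{-1}(R)=R'-b\,\mathrm{Ric}(R')\circ g+O(b^2\sigma).$$

If $m\ge b^{3/4}\sigma$, then (11) gives $Z\in\mathcal C$. So $(Z,0,0,0,0)$ is a state.

Suppose instead that $m<b^{3/4}\sigma$. Put $U=R'+mI\in\mathcal N$, so that $\sigma\le u\le2\sigma$. By (11),
$$R'-\tfrac\gamma{1+\gamma}U=\tfrac1{1+\gamma}(R'-\gamma mI)\in\mathcal C.$$
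Define
$$S=Z-P(U)=R'-b^{7/8}U+\big(b^{3/2}u+2(n-1)bm\big)I+O(b^2u).$$
For small $b$, the term $b^{3/2}uI$ absorbs the error, and so $S-\frac\gamma4U\in\mathcal C$. Also $S=U+O(b^{3/4}u)$, so Lemma 2(c) gives (S3). Therefore $(S,U,\frac\gamma4U,\frac\gamma4U,0)$ is a state.

Thus the curvature of $g$ lies in $\ell(\mathcal K(u_0))$ at every point, where $u_0=2\max_M\sigma$.

**Step 2: convergence.** Let $g(t)$ be the maximal Ricci flow starting at $g$. By Proposition 5 and Hamilton's maximum principle [H1], its curvature stays in $\ell(\mathcal K(u_0))$. Hence
$$\operatorname{dist}(R_{g(t)},\ell(\mathcal C))\le Cu_0.\tag{12}$$

Initially $|R|\le C\,\mathrm{scal}$, and $g$ is not flat. So the scalar curvature becomes positive immediately, and the flow becomes singular in finite time.

Choose $(p_i,t_i)$ at which $|R|$ attains its maximum over $M\times[0,t_i]$, with these maxima tending to infinity. Rescale so that $|R|(p_i,t_i)=1$. By Perelman's noncollapsing theorem [P] and Hamilton's compactness theorem [H2], a subsequence converges smoothly to a complete nonflat ancient solution. By (12), the curvature of the limit lies in $\ell(\mathcal C)$.

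For $S\in\mathcal C$ we have
$$\ell(S)-\tfrac{2(a-b)}n\,\mathrm{scal}(S)\,I\in\mathcal C,\qquad\mathrm{scal}(\ell S)=(1+2(n-1)a)\,\mathrm{scal}(S).$$
Since $a>b$, the limit is compact by (F4). Its scalar curvature is positive by the strong maximum principle, so it is strictly PIC1. Hence $g(t_i)$ is strictly PIC1 on all of $M$ for large $i$. Now (F3) completes the proof. ∎

## 8. Proof of Theorem B, and examples

**Proof of Theorem B.** Fix an orthonormal four-frame, and put $k=R_{1313}+R_{1414}+R_{2323}+R_{2424}$. Write $x\odot y=x\otimes y+y\otimes x$. Following [CGT, L2], consider the orthonormal tensors
$$\tfrac12\operatorname{diag}(1,1,-1,-1),\qquad\tfrac12(e_1\odot e_3+e_2\odot e_4),\qquad\tfrac12(e_2\odot e_3-e_1\odot e_4).$$
The trace of $\mathring R$ over their span is
$$t_3=k-3R_{1234}-\tfrac12(R_{1212}+R_{3434}).$$
Its trace over the nine-dimensional space $S^2_0(\mathrm{span}(e_1,\dots,e_4))$ is
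$$t_9=\tfrac32(k+R_{1212}+R_{3434}).$$
By Ky Fan's principle and (B),
$$\tfrac92(k-2R_{1234})=3t_3+t_9\ge3\Sigma_3+\Sigma_9>0.$$
So $M$ has PIC.

Since $3\Sigma_3\le\Sigma_9$, we also have $\Sigma_9>0$. For $n\ge9$ this gives $\Sigma_{n+(n-2)/n}>0$, which implies $\mathrm{Ric}>0$ by [L2]. So $\pi_1(M)$ is finite in all cases. By [MM], the universal cover $\widetilde M$ is a homotopy sphere.

The classification [BT, Theorem 1.1] applies to closed PIC manifolds with no nontrivial incompressible $(n-1)$-dimensional space forms. As in [H3], spheres and one-sided projective spaces count as trivial. It states that such a manifold is a connected sum of standard quotients of $S^n$ and $S^{n-1}\times\mathbb R$.

A two-sided incompressible $S^{n-1}/\Gamma\subset M$ lifts to a sphere in $\widetilde M$. The group $\Gamma$ acts freely on each side of this sphere, and each side is compact and contractible. So $\Gamma$ is trivial. The one-sided case reduces to this by passing to the boundary of a tubular neighborhood. Thus the classification applies, and finiteness of $\pi_1(M)$ leaves a single spherical space form. ∎

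**Both theorems cover new metrics.** Let $\mathcal O$ be an open convex $O(n)$-invariant cone containing $I$. Every $R\in\mathcal O$ occurs at a point of some metric on $S^n$ whose curvature lies in $\mathcal O$ everywhere. To see this, add to the round metric, in normal coordinates, the tensor
$$-\tfrac13\chi(\delta\log|x|)\,(R-I)_{ikjl}x^kx^l,$$
where $0\le\chi\le1$, $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. The new curvature is $(1-\chi)I+\chi R+o(1)$ as $\delta\to0$. So it suffices to give algebraic examples. Let $n\ge5$.

*Theorem A.* Take $R=(e_1\otimes e_1)\circ g-tI$, so that
$$\langle\mathring Rh,h\rangle=2|he_1|^2-t|h|^2.$$
For small $t>0$, this tensor satisfies (A) strictly, even with $\alpha=1$. The eigenvalue $-t$ has multiplicity $N-n$. All sectional and isotropic curvatures inside $e_1^\perp$ are negative.

*Theorem B.* The left side of (B) is at least $4\Sigma_{9/2}$, and $\Sigma_{9/2}>0$ forces $\pi_1(M)$ to be finite. So Theorem B contains the $\frac92$-positive case.

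For strictness, let $R_0$ be the curvature tensor of $S^3\times\mathbb R$ on $\mathbb R^4\subset\mathbb R^n$, and let $G$ be the projection onto $(\mathbb R^4)^\perp$. Consider
$$R=R_0-\tfrac1{10}I+t\,G\circ g.$$
As $t\to\infty$, the nine lowest eigenvalues tend to $-\frac35$, $-\frac1{10}$ (three times) and $\frac9{10}$ (five times). The left side of (B) tends to $\frac65$, while $\Sigma_{9/2}$ tends to $-\frac9{20}$.
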